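\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
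\newcommand{\od}{\Pi_{\rm od}}
\newcommand{\se}{\mathsf e}
\newcommand{\bb}{\mathsf b}

\title{Fractional and anomalous diffusion limits for a quantum particle\\ in a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Brownian limit of the quantum linear Boltzmann equation for a one-dimensional test particle in a periodic potential. No semiclassical or weak-coupling limit is taken. For every square-integrable potential, the momentum and position converge to an Ornstein-Uhlenbeck process and its time integral. Just beyond $L^2$, Bragg reflections change the limit, and the scaling exponent of the position varies continuously with the singularity of the potential. For a Dirac comb with frictionless noise, this proves the $t^{5/4}$ law conjectured by Clark. We also find the limit law of the momentum transferred by the potential. For potentials in $H^{1/2}$ it is a Brownian motion time-changed by a local time, as in the classical model. For rougher potentials the Brownian motion is replaced by a stable process.
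\end{abstract}

\section{Introduction}

\subsection{Model and results}

Let $X$ and $P$ be the position and momentum operators on $L^2(\R)$. For small $\lambda>0$, let the density matrix $\rho_t$ solve
\begin{equation}\label{Model}
\frac{d}{dt}\rho_t=-i[H,\rho_t]+\int_\R dv\,\Big(L_v\rho_tL_v^*-\frac12\{L_v^*L_v,\rho_t\}\Big),
\end{equation}
where
$$H=\tfrac12P^2+V(X),\qquad L_v=e^{ivX}m_\lambda(P,v).$$
This is a quantum linear Boltzmann equation~\cite{VH}, in which collisions take the momentum from $p$ to $p+v$ at the rate $m_\lambda(p,v)^2$. The potential $V=\sum_{n\ne0}V_ne^{inx}$ is a real periodic distribution with $\sup_n|V_n|<\infty$. It is infinitesimally form-bounded by $P^2$, and $H$ is the form sum. The initial state $\rho_0$ is any density matrix that does not depend on $\lambda$.

\begin{assumption}\label{Rates}
There are a number $\gamma\ge0$, an even function $j\geq 0$, and functions $0\le\underline m\le\overline m$ with $\int\underline m^2>0$ and $\int(1+v^2)\overline m^2<\infty$, such that
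$$\underline m(v)\le m_\lambda(p,v)\le\overline m(v),\qquad |m_\lambda(p,v)-m_\lambda(p',v)|\le\lambda|p-p'|\,\overline m(v),\qquad |m_\lambda(0,v)-j(v)^{\frac12}|\le\lambda\overline m(v).$$
Moreover, $\lambda^{-\frac12}\int dv\,v\,m_\lambda(\lambda^{-\frac12}q,v)^2\to-\frac\gamma2q$ locally uniformly in $q$ as $\lambda\to0$.
\end{assumption}

Put $\nu=\int j$ and $\sigma=\int v^2j$. We have two examples in mind. The first is
\begin{equation}\label{Rods}
m_\lambda(p,v)^2=\frac{1+\lambda}{64}|v|\exp\Big\{-\frac12\Big([\lambda p]+\frac{1+\lambda}2v\Big)^2\Big\},\qquad [z]:=\max(-1,\min(z,1)),
\end{equation}
for which $\gamma=\sigma=1$. These are the rates of the classical model of~\cite{CD,Clark} for a particle of mass $\lambda^{-1}$, frozen beyond $|p|=\lambda^{-1}$. Thermal momenta have the much smaller order $\lambda^{-\frac12}$. The second example is the frictionless noise $m_\lambda^2=j$ of~\cite{Comb}, for which $\gamma=0$. In that case~\eqref{Model} is one fixed equation, and $\lambda^{-1}$ is only the time of observation.

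Apart from one constant, the limit laws depend on the potential only through the \emph{reflection strengths}
\begin{equation}\label{Strength}
r_n:=\frac{2\pi\nu|V_n|^2}{n\sqrt{\nu^2+4|V_n|^2}}\asymp\frac{|V_n|^2}n,\qquad n\ge1.
\end{equation}
We say that $V$ has \emph{order} $\alpha\ge0$, with constant $c>0$, if
\begin{equation}\label{Order}
\lim_{L\to\infty}\limsup_{M\to\infty}\Big|\frac1L\sum_{n=M+1}^{M+L}n^{1+\alpha}r_n-c\Big|=0 .
\end{equation}
This implies that $n^{1+\alpha}r_n$ is bounded. We write $\beta:=2^{-\alpha}c$. A Dirac comb has order $0$. A potential that is smooth except for a singularity $|x|^{-\varkappa}$, $0<\varkappa<1$, has order $2-2\varkappa$. A step potential has order $2$.

Let $\fp$ solve $d\fp_t=-\frac\gamma2\fp_tdt+\sqrt\sigma\,d\mathbf B_t'$ with $\fp_0=0$, where $\mathbf B'$ is a standard Brownian motion. Let $\fl_t=\int_0^tdr\,\delta_0(\fp_r)$ be its local time at zero, and let $\mathbf B$ be a standard Brownian motion independent of $\fp$. Let $\fp^\beta$ be the process that diffuses like $\fp$ and also jumps from $q$ to $-q$ at the rate $\beta q^{-2}$; see Sect.~\ref{SecLimit}.

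Since $X$ and $P$ do not commute, we use the notation $(\lambda^{\frac12}P_{t/\lambda},b_\lambda X_{t/\lambda})\Longrightarrow(\mathfrak q,\mathfrak x)$ to mean that
$$\Tr\big[\rho_{t/\lambda}\,e^{i\vartheta b_\lambda X}f(\lambda^{\frac12}P)\big]\longrightarrow\E\big[e^{i\vartheta\mathfrak x}f(\mathfrak q)\big]$$
for all $\vartheta\in\R$ and all bounded continuous $f$. In particular, the position distribution and the momentum distribution both converge weakly.

\begin{theorem}\label{ThmPos}
For each $t>0$, the following hold as $\lambda\to0$.
\begin{enumerate}
\item If $V\in L^2([0,2\pi])$, then $\big(\lambda^{\frac12}P_{t/\lambda},\,\lambda^{\frac32}X_{t/\lambda}\big)\Longrightarrow\big(\fp_t,\int_0^tdr\,\fp_r\big)$.
\item If $V$ has order $1$, then $\big(\lambda^{\frac12}P_{t/\lambda},\,\lambda^{\frac32}X_{t/\lambda}\big)\Longrightarrow\big(\fp^\beta_t,\int_0^tdr\,\fp^\beta_r\big)$.
\item If $V$ has order $\alpha\in[0,1)$, then
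$$\Big(\lambda^{\frac12}|P_{t/\lambda}|,\,\lambda^{\frac{5+\alpha}4}X_{t/\lambda}\Big)\Longrightarrow\Big(|\fp_t|,\,\beta^{-\frac12}\int_0^t|\fp_r|^{\frac{3+\alpha}2}d\mathbf B_r\Big).$$
\end{enumerate}
\end{theorem}

Taking $m_\lambda^2=j$ in Part (3) gives the following answer to the first question posed in~\cite[Sect.~2.2]{Comb}.

\begin{corollary}\label{CorComb}
Let $V=\Gamma\sum_{l\in\Z}\delta(x-2\pi l)$ with $\Gamma\neq0$, and let $m_\lambda^2=j$. As $t\to\infty$, the distribution of $t^{-\frac54}X$ in the state $\rho_t$ converges to the law of
$$c^{-\frac12}\sigma^{\frac34}\int_0^1|\mathbf B'_r|^{\frac32}d\mathbf B_r,\qquad c=\frac{\nu\,\Gamma^2}{2\sqrt{\pi^2\nu^2+\Gamma^2}}.$$
\end{corollary}

Our second theorem concerns the momentum transferred by the potential. Expanding the solution of~\eqref{Model} in the number of collisions gives a positive operator-valued measure $\rho_t(dJ)$ with total mass $\rho_t$, where $J$ is the sum of the kicks $v$; see~\cite{Davies}. The formula $\Tr[\rho_t(dJ)1_{dp}(P)]$ defines a joint law for the total kick $J_t$ and the outcome $P_t$ of a momentum measurement. Define
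$$D_t:=J_t-P_t.$$
In the classical model this equals $\int_0^tdr\,V'(X_r)$ minus the initial momentum.

\begin{theorem}\label{ThmDrift}
For each $t>0$, the following convergences in law hold as $\lambda\to0$, each jointly with $\lambda^{\frac12}P_{t/\lambda}\Longrightarrow\fp_t$.
\begin{enumerate}
\item If $\sum_n|n||V_n|^2<\infty$, then $\lambda^{\frac14}D_{t/\lambda}\Longrightarrow\sqrt\kappa\,\mathbf B_{\fl_t}$. The constant $\kappa$ is given by~\eqref{Kappa}, and $\kappa>0$ unless $V=0$.
\item If $V$ has order $2$, then $\lambda^{\frac14}|\log\lambda|^{-\frac12}D_{t/\lambda}\Longrightarrow\sqrt{c/2}\;\mathbf B_{\fl_t}$.
\item If $V$ has order $\alpha\in(1,2)$, then $\lambda^{\frac1{2\alpha}}D_{t/\lambda}\Longrightarrow\mathbf Z_{\fl_t}$. Here $\mathbf Z$ is the symmetric $\alpha$-stable process with L\'evy density $c|y|^{-1-\alpha}$, independent of $\fp$.
\end{enumerate}
\end{theorem}

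\subsection{Discussion}

The following heuristic explains~\eqref{Strength}. The plane waves with momenta $\pm\frac n2+\xi$ are coupled by $V_n$, and their energies differ by $n\xi$. Treat them as a two-level system that is interrupted by a collision after an exponential time of rate $\nu$. The probability that a reflection has occurred is then
\begin{equation}\label{Tzero}
T_n^0(\xi):=\frac{2|V_n|^2}{\nu^2+4|V_n|^2+n^2\xi^2},\qquad\text{and}\qquad \nu\int_\R d\xi\,T_n^0(\xi)=r_n .
\end{equation}
Thus the momentum should jump from $\frac n2$ to $-\frac n2$ at the rate $r_n$ per unit of local time.

Put $N=\lambda^{-\frac12}$. Over a time of order $N^2$, the number of reflections at momenta of order $N$ is comparable to $\sum_{N<n\le2N}|V_n|^2$. This is why the threshold in Thm.~\ref{ThmPos} lies at $L^2$. Below the threshold, reflections occur only while the rescaled momentum is near zero. They add up to a random walk with steps $\pm n$, whose clock is the local time $\fl$. This is the content of Thm.~\ref{ThmDrift}.

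The difficulty is that the momentum distribution does not obey a closed equation. A collision does not destroy the coherence between a wave and its reflection, and at low energy nothing is small. Our main tool is a Poincar\'e inequality, Prop.~\ref{Poincare}. It says that an operator which nearly commutes with the Hamiltonian evolution and with the kicks is close to a slowly varying function of $P$. The inequality is uniform over all energies, including the Bragg resonances.

\subsubsection{The limiting processes}\label{SecLimit}

Put $\varpi(q)=e^{-\gamma q^2/(2\sigma)}$. The process $\fp$ is associated with the Dirichlet form $\frac\sigma2\int|g'|^2\varpi$ on $L^2(\varpi)$. We define $\fp^\beta$, started at zero, by the form
$$\frac\sigma2\int_\R dq\,|g'|^2\varpi+\beta\int_0^\infty dq\,q^{-2}|g(q)-g(-q)|^2\varpi .$$
By Hardy's inequality, this is a regular Dirichlet form with the same domain $H^1(\varpi)$, and points have positive capacity; see~\cite{FOT} for the general theory. The processes $|\fp^\beta|$ and $|\fp|$ have the same law.

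When $\gamma=0$, the local time $\fl$ is the inverse of a $\frac12$-stable subordinator. The density of $\mathbf Z_{\fl_t}$ then solves an equation of the form $\partial_t^{1/2}u=-C(-\Delta)^{\alpha/2}u$, which is fractional in both time and space.

\subsubsection{Related literature}

Clark and Maes~\cite{CM} treated the classical frictionless model. Clark and Dubois~\cite{CD} proved the Ornstein-Uhlenbeck limit for the classical dissipative model with a $C^1$ potential, and Clark~\cite{Clark} proved that its cumulative force converges to $\sqrt\kappa\,\mathbf B_\fl$. The first parts of Thms.~\ref{ThmPos} and~\ref{ThmDrift} are the quantum counterparts of these results, for a larger class of potentials. Limits of the form $\mathbf B_\fl$ go back to~\cite{PSV}; see also~\cite{HL}.

The closest earlier work is Clark's article~\cite{Comb} on the Dirac comb with frictionless noise. There the Hamiltonian is first sped up, which yields a classical Markov process for the quasimomentum. The $t^{5/4}$ law is then proved for the time integral of that process. The reflection mechanism and the form of the limit in Cor.~\ref{CorComb} are due to~\cite{Comb}. As that article points out, the result has no direct consequence for the quantum dynamics. It conjectures the $t^{5/4}$ law at fixed parameters, and it asks about dissipative noise and about other singular potentials. Theorem~\ref{ThmPos} addresses all three questions.

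On the basis of the limiting Markov process, \cite{Comb} also suggests that step potentials are the borderline case. At fixed parameters they are not. When $|V_n|\ll\nu$, collisions interrupt the reflection, so that $r_n$ is quadratic rather than linear in $|V_n|$. The borderline moves to singularities of the form $|x|^{-\frac12}$.

For $V=0$, the $t^{3/2}$ spreading caused by white noise is well known~\cite{JK,HKOS}. On a lattice, where the kinetic energy is bounded, a periodic Hamiltonian with noise is diffusive~\cite{STZ}.

Several tools are adapted from elsewhere. The fibering of the characteristic function of the position is used, for instance, in~\cite{KS,STZ}. The reduction of a Hill operator to $2\times2$ blocks is standard in the study of spectral gaps~\cite{DM}. Proposition~\ref{Poincare} is modeled on the Poincar\'e inequalities for kinetic equations in~\cite{AAMN}, and Prop.~\ref{Smoothing} follows Nash's argument~\cite{Nash}.

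\subsubsection{Comments on the scope of the results}

The theorems concern distributions at one time. Joint laws at several times would depend on a choice of intermediate measurements, and we do not treat them. We do not prove convergence of moments. We also do not remove the cutoff in~\eqref{Rods}, which keeps the collision term bounded. The question in~\cite{Comb} about higher dimensions is not addressed.

\subsection{Organization of the article}

Section~\ref{SecFiber} expresses the characteristic functions through a semigroup on a Hilbert space. Section~\ref{SecBragg} describes the Hamiltonian evolution of functions of the momentum. The Poincar\'e inequality is proved in Sect.~\ref{SecPoincare}, and the limit of the resolvent is identified in Sect.~\ref{SecResolvent}. Section~\ref{SecMain} completes the proofs of the theorems, and Sect.~\ref{SecMisc} contains the proofs of the lemmas from Sects.~\ref{SecFiber} and~\ref{SecBragg}. Throughout, $N=\lambda^{-\frac12}$ is large, constants do not depend on $N$, and inner products are antilinear in the first argument.

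\section{The fiber dynamics}\label{SecFiber}

Let $\HH=L^2(\Z\times\R)$. We identify $a=(a_n(p))\in\HH$ with the periodic operator $A=\sum_ne^{inX/2}a_n(P)e^{inX/2}$. On each \emph{fiber} $\ell^2(k+\Z)$ of momentum space, $A$ is the matrix $A(p,p')=a_{p-p'}(\frac{p+p'}2)$, and $\|a\|^2=\int_0^1dk\,\|A\|_{\rm HS}^2$. Multiplication of $a$ by $p$ corresponds to $A\mapsto\frac12\{P,A\}$.

We call $a$ \emph{diagonal} if $a_n=0$ for $n\neq0$. The orthogonal projection onto the components $n\ne0$ is denoted by $\od$. Let $\Pi$ be the orthogonal projection onto the diagonal elements whose Fourier transform in $p$ is supported in $[-1,1]$. Define
$$|a|_1^2:=\sum_n\int dy\,\min(1,y^2)|\hat a_n(y)|^2,\qquad\|a\|_w:=\|(1+|n|+|p|)a\|.$$
Then $\|(\Pi a)'\|\le|a|_1$ and $\|a_0-\Pi a\|\le|a|_1$.

We use parameters $\theta$ and $\eta$, conjugate to $X$ and $D$, which may depend on $N$. We always assume that
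\begin{equation}\label{Standing}
|\theta|\le CN^{-\frac52},\qquad\text{and either }\ \eta=0,\ \text{ or }\ V\in L^2\text{ and }\eta^2\le CN^{-1}.
\end{equation}
Write $a^\eta:=e^{i\eta p}a$ and $H_\pm:=\frac12(P\pm\frac\theta2)^2+V$. The formula $(e^{t\cA}a)^\eta=e^{itH_+}a^\eta e^{-itH_-}$ defines a unitary group on $\HH$. With $\cA_0:=i[H,\cdot]$, its generator is given by $(\cA a)^\eta=(\cA_0+i\theta p)a^\eta$. With $p_\pm:=p\pm\frac{n+\theta}2$, define
\begin{gather*}
(\cD a)_n(p):=\int dv\,k_n(p,v)\big(a_n(p+v)-a_n(p)\big)-d_n(p)a_n(p),\\
k_n(p,v):=m_\lambda(p_+,v)m_\lambda(p_-,v),\qquad d_n(p):=\frac12\int dv\,\big(m_\lambda(p_+,v)-m_\lambda(p_-,v)\big)^2 .
\end{gather*}
Put $\cL:=\cA+\cD$.

Suppose that $\rho_0=|\varphi\rangle\langle\varphi|$, where the momentum wave function $\varphi$ is continuous and compactly supported. Put $\varrho_n(p):=e^{-i\eta p}\varphi(p_+)\overline{\varphi(p_-)}$. For bounded diagonal $\phi\in\HH$,
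\begin{equation}\label{Char}
\int e^{-i\eta J}\,\Tr\big[\rho_t(dJ)\,e^{i\theta X/2}\phi^\eta(P)e^{i\theta X/2}\big]=\langle\varrho,e^{t\cL}\phi\rangle .
\end{equation}
Indeed, in the Heisenberg picture the weight $e^{-i\eta J}$ multiplies $L_v^*(\cdot)L_v$ by $e^{-i\eta v}$. On operators of the form $e^{i\theta X/2}a^\eta e^{i\theta X/2}$, the Hamiltonian and collision terms then act as $\cA$ and $\cD$, so the Dyson series of the two sides agree term by term. The left side of~\eqref{Char} has modulus at most $\|\phi\|_\infty$. The function $\varrho$ is bounded and compactly supported, uniformly in $N$, and $\int\varrho_0\to1$ as $N\to\infty$.

Let $\cK$ be convolution in $p$ with $j/\nu$, and set $\cD':=\cD-\nu(\cK-1)$. Define
$$\cE(a):=\sum_n\int dp\,\Big(\frac12\int dv\,k_n(p,v)|a_n(p+v)-a_n(p)|^2+d_n(p)|a_n(p)|^2\Big).$$

\begin{lemma}\label{LemColl}
The following hold for $a,b\in\HH$.
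\begin{enumerate}
\item $|\operatorname{Re}\langle a,\cD a\rangle+\cE(a)|\le C\lambda\|a\|^2$. Moreover, $|a|_1^2+\|\cD a\|^2\le C\cE(a)$ and $\|\cD^*a\|^2\le C\cE(a)+C\lambda^2\|a\|^2$.
\item $|\langle b,\cD'a\rangle|\le C\lambda\|b\|_w\big(|a|_1+\|\od a\|+\lambda\|a\|\big)$.
\item If $\phi=h(\cdot/N)$ with $h\in C_c^\infty$, then $N^2(\cD^*\phi)(Nq)=\frac\sigma2h''(q)-G_N'(q)+o(1)$ in $L^2(dq)$. Here $G_N$ is bounded in $H^1$ and converges in $L^2$ to $-\frac\gamma2qh$.
\end{enumerate}
\end{lemma}

\section{Bragg reflections}\label{SecBragg}

Write each momentum as $p=\frac{n(p)}2+\xi$ with $n(p)\in\Z$ and $\xi\in[-\frac14,\frac14)$. Its \emph{reflection} is $\bar p:=-\frac{n(p)}2+\xi$. The offset $\xi$ and the parity of $n(p)$ are constant on each fiber. Define
$$\fw(p,p'):=\frac1{(1+|p-p'|)(1+|p+p'|)},\qquad\epsilon_p:=\frac{\log(2+|p|)}{1+|p|}.$$
For sums over a fiber,
\begin{equation}\label{Sums}
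\sum_p\fw(p,p')\le C\epsilon_{p'},\qquad\sum_p\fw(p,p')^2\le\frac C{(1+|p'|)^2},\qquad\sum_p(1+|p|)^2\fw(p,p')^2\le C .
\end{equation}

\begin{lemma}\label{LemBloch}
\begin{enumerate}
\item There are an integer $n_0$ and a measurable family of unitaries $U$ on the fibers such that the only off-diagonal entries of $\tilde H:=U^*HU$ are those linking $p$ to $\bar p$ with $|n(p)|\ge n_0$. Moreover,
\begin{equation}\label{Ubound}
|U(p,p')-\delta_{pp'}|\le C\fw(p,p')\big(|V_{p-p'}|+\epsilon_{p'}\big),\qquad|\tilde H(p,p)-\tfrac12p^2|\le C\epsilon_p .
\end{equation}
For $n=n(p)\ge n_0$ we have $|\tilde H(p,\bar p)-V_n|\le\mu_n+C|\xi|/n$, where $\mu_n\le C\epsilon_n$. If $V\in L^2$, then $\sum_nn^2\mu_n^2<\infty$.
\item For each $\delta>0$, there are unitaries $W$ on the fibers with $|\xi|\ge\delta$ such that $W^*HW$ is diagonal. They satisfy~\eqref{Ubound} with a constant $C_\delta$.
\end{enumerate}
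\end{lemma}

For a function $\psi$ of the momentum, put $\tilde\psi:=U\psi U^*$ and $\se(\psi):=\psi-\tilde\psi$. Define
$$\cM(\psi)^2:=\sup_k\sum_{p,p'\in k+\Z}\fw(p,p')^2\big(|V_{p-p'}|+\epsilon_{p'}\big)^2|\psi(p)-\psi(p')|^2,\qquad\cN(\psi)^2:=\|\psi'\|^2+N^{-2}\|\psi\|^2 .$$
Since $\se(\psi)=[\psi,U]U^*$, its Hilbert-Schmidt norm on every fiber is at most $C\cM(\psi)$. Writing $\se(\psi)=-(U-1)\psi U^*-\psi(U-1)^*$ and using~\eqref{Sums} gives
\begin{equation}\label{Crude}
\|\se(\psi)\|\le C\big\|(1+|p|)^{-1}\psi\big\|,\qquad\|\se(\psi)\|_w\le C\|\psi\| .
\end{equation}
The same bounds hold with $W$ in place of $U$ on the fibers where $W$ is defined. Note also that $\|\psi\|_\infty^2\le N\cN(\psi)^2$.

\begin{lemma}\label{LemM}
For $\phi\in H^1(\R)$ we have $\cM(\phi^\eta)\le C\cN(\phi)$. If $\phi=h(\cdot/N)$ with $h\in C_c^\infty$, and if either $h$ is even or $V_n\to0$, then $\cM(\phi^\eta)^2\le C\eta^2+o(N^{-1})$.
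\end{lemma}

The Hamiltonian evolution averaged over the time between two collisions is $\cR:=\nu(\nu-\cA_0)^{-1}$. Since $\cA_0$ is skew-adjoint,
\begin{equation}\label{Firm}
\operatorname{Re}\langle a,(1-\cR)a\rangle=\|(1-\cR)a\|^2=\|(1-\cR^*)a\|^2=\|a\|^2-\|\cR a\|^2 .
\end{equation}
Consider the block of $\tilde H$ on the pair $\{\pm\frac n2+\xi\}$, where $n\ge n_0$. Let $z$ be its off-diagonal entry and $\varsigma$ the difference of its diagonal entries. Its transition probability at time $t$ is $4|z|^2\Omega^{-2}\sin^2(\Omega t/2)$, where $\Omega^2=\varsigma^2+4|z|^2$. The average against $\nu e^{-\nu t}dt$ is
$$T_n(\xi):=\frac{2|z|^2}{\nu^2+4|z|^2+\varsigma^2}.$$
Set $T_n(\xi)=0$ if $n<n_0$ or $|\xi|>\frac14$. Put $\Delta_{n,\xi}\psi:=\psi(\frac n2+\xi)-\psi(-\frac n2+\xi)$ and $\Delta_n:=\Delta_{n,0}$. Define two functions of $(n,\xi)\in\mathbb N\times\R$ by
$$x(\psi):=\sqrt{\nu T_n(\xi)}\,\Delta_{n,\xi}\psi,\qquad x^0(\psi):=\sqrt{\nu T^0_n(\xi)}\,\Delta_n\psi .$$
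Computing block by block and using~\eqref{Tzero}, we obtain
\begin{equation}\label{Flip}
\nu\langle\tilde\psi_1,(1-\cR)\tilde\psi_2\rangle=\langle x(\psi_1),x(\psi_2)\rangle,\qquad\langle x^0(\psi_1),x^0(\psi_2)\rangle=\sum_{n\ge1}r_n\overline{\Delta_n\psi_1}\,\Delta_n\psi_2 .
\end{equation}
The first identity holds on each fiber separately. We write $\|\cdot\|_I$ for the $L^2$ norm restricted to $n\in I$.

\begin{lemma}\label{LemFlip}
For $n\ge n_0$,
\begin{equation}\label{Tcomp}
\int_\R d\xi\,\Big|\sqrt{T_n}-\sqrt{T_n^0}\Big|^2\le C\frac{r_n}n+\tau_n,
\end{equation}
where $\sum n\tau_n<\infty$. If $V\in L^2$, then $\sum n^2\tau_n<\infty$. For $\psi=\phi^\eta$ with $\phi\in H^1$ and $n_0\le M<M'$,
\begin{gather*}
\|x(\psi)\|_{[1,M]}+\|x^0(\psi)\|_{[1,M]}\le C_M\cM(\psi),\qquad\|1_{|\xi|\ge\delta}\,x(\psi)\|\le C_\delta\cM(\psi),\\
\|x(\psi)-x^0(\psi)\|_{(M,M']}\le o_M(1)\big(\|x^0(\psi)\|_{(M,M']}+\cN(\phi)\big).
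\end{gather*}
Here $o_M(1)\to0$ as $M\to\infty$, uniformly in $N$, $M'$ and $\phi$.
\end{lemma}

\section{A Poincar\'e inequality}\label{SecPoincare}

Let $E_\delta:=\frac12\Z+[-\delta,\delta]$. Multiplication by $1_{E_\delta}(p)$ projects onto the fibers with $|\xi|\le\delta$, and so it commutes with $\cA$. If $\cG$ is convolution in $p$ with an even probability density $G$, then Jensen's inequality gives
\begin{equation}\label{Jensen}
\|\cG1_E\|^2=\|1_E\cG\|^2\le\sup(G*1_E)\qquad\text{for every Borel set }E.
\end{equation}

\begin{proposition}\label{Poincare}
For $\omega\in\R$, let $\cS:=\nu(\nu+i\omega-\cA)^{-1}$. There is a constant $C$, independent of $N$ and $\omega$, such that for all $a\in\HH$,
$$\|a-\Pi a\|\le C\big(|a|_1+\|(1-\cS)a\|+N^{-1}\|a\|\big).$$
\end{proposition}

\begin{proof}
Let $\cG$ be the average over shifts of $p$ in $[-L,L]$, where $L\ge1$. We first prove two claims, both uniform in $N$ and $\omega$:
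\begin{enumerate}
\item[(I).] $\|\od\cS\cG\|\to0$ as $L\to\infty$.
\item[(II).] $\|1_{E_\delta^c}\od\cS\phi\|\le C_\delta\,\cN(\phi)$ for all diagonal $\phi\in H^1$.
\end{enumerate}

\noindent(I). Let $\cS^0$ be the operator $\cS$ for $V=0$. It is multiplication by $\nu/(\nu+i\omega-i(n+\theta)p)$, whose $L^2(dp)$ norm is bounded for $n\ne0$. Hence $\|\od\cS^0\cG\|\le CL^{-\frac12}$.

It remains to compare $\cS$ with $\cS^0$. Let $F:=E_\delta^c\cap\{|p|>R\}$. By Part (2) of Lem.~\ref{LemBloch} and~\eqref{Sums}, we have $\|(W-1)1_F(P)\|\le C_\delta R^{-\frac12}$ in operator norm. Therefore
$$\big\|(e^{itH}-e^{itP^2/2})1_F(P)\big\|\le C_\delta\big(R^{-\frac12}+|t|\epsilon_R\big).$$
The same holds for $H_\pm$ and their free counterparts, with $F$ translated by $\mp\frac\theta2$. By~\eqref{Jensen}, the part of $(\cG a)^\eta$ whose row or column lies outside the corresponding translate of $F$ has norm at most $C(\delta+R/L)^{\frac12}\|a\|$. Thus the evolutions of $\cG a$ with and without the potential differ at time $t$ by at most
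$$\min\Big\{2,\ C_\delta\big(R^{-\frac12}+|t|\epsilon_R\big)+C(\delta+R/L)^{\frac12}\Big\}\|a\| .$$
Integrate against $\nu e^{-\nu t}dt$. Choosing $\delta$ small, then $R$ large, and then $L$ large proves (I).

\medskip\noindent(II). We work on the fibers with $|\xi|\ge\delta$. For this step write $\check\psi:=W\psi W^*$, so that $\cA_0\check\psi=0$. Put $\psi:=\phi^\eta$ and $\psi_1:=\nu\psi/(\nu+i\omega-i\theta p)$. Then
$$(\nu+i\omega-\cA_0-i\theta p)\check\psi_1=\nu\check\psi+i\theta\big(W(p\psi_1)W^*-p\check\psi_1\big).$$
This computation is valid for compactly supported $\phi$, and the resulting estimates extend by density. The last bracket has norm at most $C_\delta\|\psi_1\|$, because the columns of $[P,W]$ are bounded in $\ell^2$. It follows that
$$\|(\cS\phi)^\eta-\check\psi_1\|\le C_\delta\big(\cM(\psi)+|\theta|\|\phi\|\big).$$
The function $\psi_1$ differs from $\frac\nu{\nu+i\omega}\psi$ by at most $|\theta p\phi|/\nu$. By~\eqref{Crude}, we get $\|\check\psi_1-\psi_1\|\le C_\delta(\cM(\psi)+|\theta|\|\phi\|)$. Since $\od\psi_1=0$, the claim follows from Lem.~\ref{LemM} and~\eqref{Standing}.

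\medskip Now put $\phi:=\Pi a$, $b:=a-\phi$, and $Y:=|a|_1+\|(1-\cS)a\|+N^{-1}\|a\|$. Then $\cN(\phi)\le Y$. We have the identity
$$a=\cG\cS\cG b+\cG\cS\phi+\big[(1-\cG)a+\cG(1-\cS)a+\cG\cS(1-\cG)b\big],$$
in which the bracket has norm at most $C_LY$. Also $\od\cG\cS\phi=-\cG\od(1-\cS)\phi$ and $\|(1-\cS)\phi\|\le Y+\|b\|$. Applying~\eqref{Jensen} on $E_\delta$ and (II) on its complement gives
$$\|\od\cG\cS\phi\|\le C\delta^{\frac12}(Y+\|b\|)+C_\delta Y.$$
Together with (I), this yields
$$\|b\|\le|a|_1+\|\od a\|\le C_{L,\delta}Y+\big(o_L(1)+C\delta^{\frac12}\big)\|b\|.$$
We finish by fixing $L$ large and $\delta$ small.
\end{proof}

The next proposition lets us pass from Laplace transforms to fixed times.

\begin{proposition}\label{Smoothing}
For each $T>0$ there is a $C>0$ such that $\|e^{t\cL^*}\varrho\|^2\le Ct^{-\frac12}$ for $1\le t\le TN^2$.
\end{proposition}

\begin{proof}
Put $y_r:=e^{r\cL^*}\varrho$ and $F(r):=\|y_r\|^2$. By Lem.~\ref{LemColl}, $F'\le-2\cE(y_r)+C\lambda F$. In the stated range of times, this gives $F(r')\le CF(r)\le C$ for $r\le r'$, and $\int_t^{2t}dr\,\cE(y_r)\le CF(t)$.

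Let $\Theta$ be a smooth cutoff supported in $(t,2t)$, equal to one on the middle third, with $|\Theta'|\le C/t$. Then $(\partial_r+\cA)(\Theta y)=\Theta\cD^*y+\Theta'y$. Take the Fourier transform in time, and apply Prop.~\ref{Poincare} at each frequency, using $\|(1-\cS)a\|\le\nu^{-1}\|(\cA-i\omega)a\|$. Plancherel's identity and Lem.~\ref{LemColl} give
$$\int dr\,\Theta^2\|y_r-\Pi y_r\|^2\le CF(t).$$

By~\eqref{Char}, the diagonal component of $y_r$ has $L^1$ norm at most one. Splitting the Fourier integral at $\varepsilon\in(0,1]$ gives $\|\Pi y_r\|^2\le C\varepsilon+\varepsilon^{-2}|y_r|_1^2$, and also $\|\Pi y_r\|^2\le C$. Hence $\|\Pi y_r\|^2\le C|y_r|_1^{2/3}$. By H\"older's inequality,
$$tF(2t)\le CF(t)+Ct^{\frac23}F(t)^{\frac13}.$$
Since $F$ is bounded, $G(t):=t^{\frac12}F(t)$ satisfies $G(2t)\le CG(t)^{\frac13}$. Iterating from $t\in[1,2]$ shows that $G$ is bounded.
\end{proof}

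\section{Convergence of the resolvent}\label{SecResolvent}

Fix $f\in C_c^\infty(\R)$ and put $f_N:=f(\cdot/N)$. By Lem.~\ref{LemColl}, there is an $s_0$ such that $\|e^{tN^2\cL}\|\le e^{s_0t}$. For $s>s_0$, define
$$u:=(s-N^2\cL)^{-1}f_N,\qquad w:=\cK\Pi u,\qquad g_N(q):=w(Nq).$$
Pairing the equation for $u$ with $u$ gives $\|u\|^2\le CN$ and $\cE(u)\le C/N$. The equation then gives $\|\cA u\|^2\le C/N$. By Prop.~\ref{Poincare} with $\omega=0$ and Lem.~\ref{LemColl},
\begin{equation}\label{Apriori}
\|u-\Pi u\|+\|u-w\|+\cN(w)+\|\cD u\|\le CN^{-\frac12},\qquad|\langle b,\cD'u\rangle|\le CN^{-\frac52}\|b\|_w .
\end{equation}
In particular, $g_N$ is bounded in $H^1(\R)$. Along subsequences it converges weakly in $H^1$, and therefore locally uniformly. Define
$$\mathcal I(h,g):=\int dq\,\Big(\bar h\,(sg-f)+\frac\sigma2\bar h'g'+\frac\gamma2\bar h\,q\,g'\Big).$$
For $\phi=h(\cdot/N)$ with $h\in C_c^\infty$, Part (3) of Lem.~\ref{LemColl} and~\eqref{Apriori} give
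\begin{equation}\label{Free}
N^{-1}\langle\phi,su-f_N\rangle-N\langle\phi,\cD u\rangle=\mathcal I(h,g_N)+o(1).
\end{equation}

\begin{proposition}\label{PropRes}
Fix $\vartheta,\zeta\in\R$. In each of the following cases, every weak limit point $g$ of $g_N$ satisfies $\mathcal I(h,g)+\mathcal W(h,g)=0$ for all $h\in C_c^\infty$.
\begin{enumerate}
\item[(A)] $V\in L^2$, $\eta=0$, and $\theta=\vartheta N^{-3}$. Here $\mathcal W(h,g)=-i\vartheta\int\bar hqg$.
\item[(B)] $V$ has order $1$, $\eta=0$, and $\theta=\vartheta N^{-3}$. Here
$$\mathcal W(h,g)=-i\vartheta\int\bar hqg+\beta\int_0^\infty dq\,q^{-2}\,\overline{\big(h(q)-h(-q)\big)}\big(g(q)-g(-q)\big).$$
\item[(C)] $V$ has order $\alpha<1$, $f$ is even, $\eta=0$, and $\theta=\vartheta N^{-\frac{5+\alpha}2}$. Here $\mathcal W(h,g)=\frac{\vartheta^2}{2\beta}\int|q|^{3+\alpha}\bar hg$.
\item[(D)] $V\in L^2$, $\theta=0$, $N\eta^2\to0$, and $N\Psi(\eta)\to\Psi_\infty$, where $\Psi(\eta):=4\sum_{n\ge1}r_n\sin^2(\eta n/2)$. Here $\mathcal W(h,g)=\Psi_\infty\overline{h(0)}g(0)$.
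\item[(E)] $\sum|n||V_n|^2<\infty$, $\theta=0$, and $\eta=\zeta N^{-\frac12}$. Here $\mathcal W(h,g)=\frac\kappa2\zeta^2\,\overline{h(0)}g(0)$.
\end{enumerate}
\end{proposition}

\subsection{An approximate equation}

\begin{lemma}\label{LemWeak}
For each $K>0$ we have $\|x^0(w^\eta)\|^2_{[1,KN]}\le C_K/N$. Moreover, let $\phi=c_Nh(\cdot/N)$ with $h\in C_c^\infty$ and $0<c_N\le1$. Suppose that $N\cM(\phi^\eta)^2\to0$ and that $N\|x^0(\phi^\eta)\|^2$ is bounded. Then
\begin{equation}\label{Weak}
c_N\Big(\mathcal I(h,g_N)-i\theta N^3\int dq\,\bar hqg_N\Big)+N\sum_{n\ge1}r_n\overline{\Delta_n\phi^\eta}\,\Delta_nw^\eta\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=U1_{\{|n(p)|\le KN\}}U^*$. This projection commutes with $H$, and the form bound gives $\|(1+|P|)Z\|\le C_KN$. Therefore
$$\|\cA_0(Zu^\eta Z)\|\le\|\cA u\|+C_K|\theta|N\|u\|\le C_KN^{-\frac12},$$
and the same bound holds for $(1-\cR)(Zu^\eta Z)$. By~\eqref{Apriori} and Lem.~\ref{LemM}, $u^\eta$ differs from $\widetilde{w^\eta}$ by $O(N^{-\frac12})$. Hence~\eqref{Firm} and~\eqref{Flip} give $\|x(w^\eta)\|^2_{[1,KN]}\le C_K/N$. Lemma~\ref{LemFlip}, with $M$ large, transfers this bound to $x^0$.

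For the second statement, put
$$\psi:=\phi^\eta,\qquad\se:=\se(\psi),\qquad\bb:=(1-\cR^*)\tilde\psi,\qquad\Phi:=\cR^*\tilde\psi=\psi-\se-\bb .$$
For $K$ large we have $\Phi=Z\Phi Z$ and $\bb=Z\bb Z$. By~\eqref{Crude}, Lem.~\ref{LemFlip} and the hypotheses,
$$\|\se\|=o(N^{-\frac12}),\qquad\|\bb\|\le CN^{-\frac12},\qquad\|1_{E_\delta^c}\bb\|=o(N^{-\frac12}),\qquad\|\se\|_w+\|\bb\|_w\le CN^{\frac12}.$$
Pair $\Phi$ with the equation
$$-(\cA_0+i\theta p)u^\eta-(\cD u)^\eta+N^{-2}(su-f_N)^\eta=0 .$$
Use the identities $\cA_0\Phi=\nu\bb$ and $\nu u+\cD u=\nu\cK u+\cD'u$. The result is
\begin{multline*}
N^{-2}\langle\phi,su-f_N\rangle-\langle\phi,\cD u\rangle-i\theta\langle p\phi,u\rangle+\nu\langle\bb,(\cK u)^\eta\rangle\\
=-\langle\se,(\cD u)^\eta\rangle-\langle\bb,(\cD'u)^\eta\rangle-i\theta\langle p(\se+\bb),u^\eta\rangle+N^{-2}\langle\se+\bb,(su-f_N)^\eta\rangle .
\end{multline*}
By~\eqref{Apriori}, the terms on the right are $o(N^{-1})$, $O(N^{-2})$, $O(N^{-\frac32})$ and $O(N^{-2})$, respectively. After multiplication by $N$, the first three terms on the left give the first term of~\eqref{Weak}, up to $o(1)$; here we use~\eqref{Free} and~\eqref{Apriori}.

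For the fourth term, write
$$(\cK u)^\eta=\widetilde{w^\eta}+y,\qquad y:=\se(w^\eta)+\big(\cK(u-\Pi u)\big)^\eta .$$
Then $\|y\|\le CN^{-\frac12}$. Moreover, $\|1_{E_\delta}y\|\le o_\delta(1)N^{-\frac12}$, where $o_\delta(1)\to0$ as $\delta\to0$. For the first summand of $y$, this holds because its bound is uniform over the fibers. For the second, it follows from~\eqref{Jensen}, since $\sup(j*1_{E_\delta})\to0$ for integrable $j$. As $\bb$ is concentrated on $E_\delta$, we conclude that $\langle\bb,y\rangle=o(N^{-1})$.

By~\eqref{Flip}, what remains is $\langle x(\psi),x(w^\eta)\rangle$, and only $n\le KN$ contribute to it. We replace $x$ by $x^0$ using Lem.~\ref{LemFlip}. The terms with $n\le M$ are $o(N^{-1})$ for each fixed $M$, and the replacement costs $o_M(1)N^{-1}$ for the other terms.
\end{proof}

\subsection{Proof of Prop.~\ref{PropRes} in cases (A)--(D)}

Put $q_n:=\frac n{2N}$. Superscripts $e$ and $o$ denote even and odd parts. We have $|h^o(q)|\le C\min(|q|,1)$ and $|g_N^o(q)|\le C|q|^{\frac12}$. Unless stated otherwise, $c_N=1$. The hypothesis on $\cM$ in Lem.~\ref{LemWeak} then follows from Lem.~\ref{LemM}.

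\medskip\noindent(A). By dominated convergence,
\begin{equation}\label{Ltwo}
N\sum_nr_n|h^o(q_n)|^2\le C\sum_n|V_n|^2\min\Big(\frac nN,\frac Nn\Big)\longrightarrow0 .
\end{equation}
By the Cauchy-Schwarz inequality, the sum in~\eqref{Weak} vanishes in the limit.

\medskip\noindent(B). Here $r_n\le Cn^{-2}$, so Lem.~\ref{LemWeak} applies. By~\eqref{Order}, the measures $\sum_nNr_n\delta_{q_n}$ converge vaguely on $(0,\infty)$ to $\beta q^{-2}dq$. The terms with $q_n<\varepsilon$ contribute $O(\varepsilon^{\frac12})$ to~\eqref{Weak}. Locally uniform convergence of $g_N$ gives the claim.

\medskip\noindent(C). Put $\hat c_N:=N^{-\frac{1-\alpha}2}$ and $y_N:=g_N^o/\hat c_N$. By~\eqref{Order}, we can fix $L$ and $M$ so that $n^{1+\alpha}r_n$ has average at least $c/2$ on each block of $L$ consecutive integers beyond $M$. Such a block corresponds to a $q$-interval $I$ of length $L/(2N)$. On this interval $g_N^o$ oscillates by at most $(L/N)^{\frac12}\|(g_N^o)'\|_{L^2(I)}$. Summing over the blocks and using Lem.~\ref{LemWeak}, we get
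$$\int_0^Kdq\,|g_N^o|^2\le CN^\alpha\sum_{n\le3KN}r_n|g_N^o(q_n)|^2+CN^{-2}\le CN^{\alpha-1}.$$
Thus $g$ is even, and along a further subsequence $y_N$ converges weakly in $L^2_{\rm loc}$ to an odd function $y$.

If $h$ is even, then $\Delta_n\phi=0$, and~\eqref{Weak} gives
\begin{equation}\label{Even}
\mathcal I(h,g)-i\vartheta\int\bar hqy=0 .
\end{equation}
Now let $h$ be odd and supported away from zero, and take $c_N=\hat c_N$. The hypotheses of Lem.~\ref{LemWeak} hold, because $\cM(\phi)^2\le C\hat c_N^2/N$ and $r_n\le Cn^{-1-\alpha}$. The last term in~\eqref{Weak} equals
$$\frac{4\cdot2^{-\alpha}}{2N}\sum_n(n^{1+\alpha}r_n)\,q_n^{-1-\alpha}\,\overline{h(q_n)}\,y_N(q_n).$$
On each block of length $L$, replace $y_N(q_n)$ by the mean of $y_N$ over the corresponding interval. The total error is $O(LN^{-1}\|y_N'\|)=o(1)$. Letting $N\to\infty$ and then $L\to\infty$, we see from~\eqref{Order} that the term converges to $2\beta\int_\R|q|^{-1-\alpha}\bar hy$. Hence~\eqref{Weak} gives $2\beta|q|^{-1-\alpha}y=i\vartheta qg$.

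Substituting this into~\eqref{Even} proves the claim for even $h$. For odd $h$, both $\mathcal I$ and $\mathcal W$ vanish by parity.

\medskip\noindent(D). We have
$$\Delta_n\phi^\eta=2i\sin(\eta n/2)h^e(q_n)+2\cos(\eta n/2)h^o(q_n),$$
and similarly for $w^\eta$. By~\eqref{Ltwo}, Lem.~\ref{LemWeak} applies and the terms containing $h^o$ are negligible.

Since $Nr_n|g_N^o(q_n)|^2\le C|V_n|^2$, the Cauchy-Schwarz inequality bounds the term pairing $h^e$ with $g_N^o$ by
$$C_M(N\eta^2)^{\frac12}+C\Big(\sum_{n>M}|V_n|^2\Big)^{\frac12}$$
for every $M$. So this term is negligible too.

Finally, the measures $4N\sum_nr_n\sin^2(\eta n/2)\delta_{q_n}$ have total mass tending to $\Psi_\infty$. Their mass on $[\varepsilon,\infty)$ is at most $C\varepsilon^{-1}\sum_{n\ge\varepsilon N}|V_n|^2$, which tends to zero. They therefore converge to $\Psi_\infty\delta_0$, and the claim follows.\qed

\subsection{The diffusion constant and case (E)}

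In this case the low energies contribute to the limit, and we need a corrector. Put $\Delta\psi(p,p'):=\psi(p)-\psi(p')$. There is a measure $\mathfrak m$, carried by pairs with $p-p'\in\Z\setminus\{0\}$, such that
$$\|\se(\psi)\|^2+\|x(\psi)\|^2=\int|\Delta\psi|^2d\mathfrak m .$$
By~\eqref{Tcomp}, the bound~\eqref{SecondMoment} below, and $\sum n^2r_n<\infty$, we have $\int(p-p')^2d\mathfrak m<\infty$. In particular, $\|\Delta\psi\|_{L^2(\mathfrak m)}\le C\|\psi'\|$.

Write an element of $\HH$ in any way as $a=\psi+a'$, with $\psi\in H^1$ diagonal. Then $a=\tilde\psi+(\se(\psi)+a')$. By~\eqref{Firm} and~\eqref{Flip}, the maps $1-\cR$ and $1-\cR^*$ and the form
$$\cQ(b,a):=\nu\langle b,(1-\cR)a\rangle$$
are continuous with respect to the pair $(\Delta\psi,a')\in L^2(\mathfrak m)\oplus\HH$. We extend them to the closure of the set of these pairs. The closure contains every $\psi$ with $\psi'\in L^2$. By dominated convergence it also contains the function $\psi(p)=p$, which we denote by $P$.

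Let $\dot\HH$ be the completion of $\HH$ in the norm $(\|(\Pi a)'\|^2+\|a-\Pi a\|^2)^{\frac12}$. The form
$$\mathcal B(b,a):=\nu\langle b,(1-\cK)a\rangle+\cQ(b,\cK a)=\nu\langle b,(1-\cR\cK)a\rangle$$
is bounded on $\dot\HH$. For $a\in\HH$, we have by~\eqref{Firm} that
$$\frac2\nu\operatorname{Re}\mathcal B(a,a)\ge\|a\|^2-\|\cR\cK a\|^2=\|a\|^2-\|\cK a\|^2+\|(1-\cR)\cK a\|^2\ge C^{-1}\big(|a|_1^2+\|(1-\cR)a\|^2\big).$$
Apply Prop.~\ref{Poincare} with $\theta=\eta=\omega=0$ and let $N\to\infty$. This shows that $\mathcal B$ is coercive on $\dot\HH$. By the Lax-Milgram theorem, there is a unique $\chi\in\dot\HH$ such that
\begin{equation}\label{Cell}
\mathcal B(b,\chi)=-\cQ(b,P)\qquad\text{for all }b\in\dot\HH .
\end{equation}
Put $G:=P+\cK\chi$ and define
\begin{equation}\label{Kappa}
\kappa:=2\cQ(P,G)=\sum_n\iint dp\,dv\,j(v)\,|\chi_n(p+v)-\chi_n(p)|^2 .
\end{equation}

To verify the second equality, note that $\chi$ is Hermitian by uniqueness, so that $\cQ(G,G)$ is real. With $y:=(1-\cK)\chi\in\HH$, equation~\eqref{Cell} says that $(1-\cR)G=-y$. Since $P=G+y-\chi$,
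$$\cQ(P,G)=\nu\|y\|^2-\nu\|y\|^2+\nu\langle\chi,(1-\cK)\chi\rangle,$$
as claimed.

If $\kappa=0$, then $\chi=0$ and so $(1-\cR)P=0$. For diagonal $\psi\in\HH$, the quantity~\eqref{Firm} equals
$$\frac\nu2\int_0^\infty dt\,e^{-\nu t}\int_0^1dk\sum_{p,p'}|e^{itH}(p,p')|^2|\Delta\psi(p,p')|^2 .$$
Approximating $P$ and applying Fatou's lemma shows that $e^{itH}$ is diagonal, so $V=0$.

\begin{proof}[Proof of Prop.~\ref{PropRes} in case (E)]
Put $\varepsilon_N:=\cD'u+N^{-2}(f_N-su)$. The equation for $u$ can be written as $\nu u^\eta=\cR(\nu\cK u+\varepsilon_N)^\eta$. Thus, for $b\in\HH$,
\begin{equation}\label{TwoScale}
\nu\langle b,(1-\cK)u\rangle+\cQ\big(b^\eta,(\cK u)^\eta\big)=\langle\cR^*b^\eta,\varepsilon_N^\eta\rangle .
\end{equation}
By~\eqref{Apriori}, $N^{\frac12}\varepsilon_N^\eta$ is bounded and tends weakly to zero in $\HH$. Also, $N^{\frac12}u$ is bounded in $\dot\HH$. Let $\chi_\infty$ be its weak limit along a further subsequence.

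The functions $N^{\frac12}\Delta w^\eta$ are bounded in $L^2(\mathfrak m)$. They converge pointwise, hence weakly, to $i\zeta g(0)\Delta P+\Delta(\cK\Pi\chi_\infty)$. Consequently, as a pair in $L^2(\mathfrak m)\oplus\HH$,
$$N^{\frac12}(\cK u)^\eta\longrightarrow i\zeta g(0)P+\cK\chi_\infty\qquad\text{weakly}.$$
Fix $b\in\HH$, multiply~\eqref{TwoScale} by $N^{\frac12}$, and pass to the limit. This gives $\mathcal B(b,\chi_\infty)=-i\zeta g(0)\cQ(b,P)$, so that $\chi_\infty=i\zeta g(0)\chi$.

Next take $b=\phi=h(\cdot/N)$ and multiply~\eqref{TwoScale} by $N$. By dominated convergence, $N^{\frac12}\Delta\phi^\eta\to i\zeta h(0)\Delta P$ strongly in $L^2(\mathfrak m)$. The term containing $\cQ$ therefore converges to $\zeta^2\overline{h(0)}g(0)\cQ(P,G)$. Moreover, $N^{\frac12}(1-\cR^*)\phi^\eta$ converges strongly, so the right side equals $N\langle\phi,\varepsilon_N\rangle+o(1)$. The claim now follows from~\eqref{Free}.
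\end{proof}

\section{Proof of Thms.~\ref{ThmPos} and~\ref{ThmDrift}}\label{SecMain}

The expectations in the theorems are linear in $\rho_0$ and bounded in its trace norm, uniformly in $\lambda$. We may therefore assume that $\rho_0$ is a pure state as in Sect.~\ref{SecFiber}. In each of the cases (A)--(E), put
$$\Lambda_N(t):=\langle\varrho,e^{tN^2\cL}f_N\rangle,\qquad\Lambda(t,q):=\E_q\big[f(\fp_t)e^{-A_t}\big],$$
where $\fp$ is replaced by $\fp^\beta$ in case (B). The additive functional $A_t$ is
$$-i\vartheta\int_0^tdr\,\fp_r\ \text{ in (A) and (B)},\qquad\frac{\vartheta^2}{2\beta}\int_0^tdr\,|\fp_r|^{3+\alpha}\ \text{ in (C)},\qquad\Psi_\infty\fl_t\ \text{ in (D)},\qquad\frac\kappa2\zeta^2\fl_t\ \text{ in (E)}.$$
We will show that $\Lambda_N(t)\to\Lambda(t,0)$ for each $t>0$.

\medskip\noindent(I). \emph{Laplace transforms.} Replace $h$ by $h\varpi$ in Prop.~\ref{PropRes}. The equation becomes the resolvent equation for the Dirichlet form of Sect.~\ref{SecLimit}, perturbed by the potential or point mass that generates $A_t$. By the Feynman-Kac formula, $g^s(q):=\int_0^\infty dt\,e^{-st}\Lambda(t,q)$ is a solution in $H^1(\varpi)$.

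This solution is unique. Indeed, let $g$ be the difference of two solutions, and test with $h=\Theta(q/R)^2g\varpi$, where $\Theta$ is an even cutoff. The term $\mathcal W$ has nonnegative real part, so
$$s\int\Theta(q/R)^2|g|^2\varpi\le CR^{-2}\int|g|^2\varpi .$$
Letting $R\to\infty$ gives $g=0$.

Hence $g_N\to g^s$ locally uniformly. By~\eqref{Apriori} and the properties of $\varrho$,
$$\int_0^\infty dt\,e^{-st}\Lambda_N(t)=\langle\varrho,u\rangle=\langle\varrho,w\rangle+O(N^{-\frac12})\longrightarrow g^s(0).$$

\medskip\noindent(II). \emph{Equicontinuity.} We have $\|u\|\le\|f_N\|/(s-s_0)$, and therefore
$$\limsup_{N\to\infty}N^{-1}\|f_N-su\|^2\le\Big(1+\frac{s^2}{(s-s_0)^2}\Big)\|f\|^2-2\operatorname{Re}\int\bar f\,sg^s=:\varepsilon(s)^2 .$$
Since $sg^s\to f$ boundedly and pointwise, $\varepsilon(s)\to0$ as $s\to\infty$. Moreover, $N^2\cL u=su-f_N$. For $0\le\tau\le1$, it follows that
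$$N^{-\frac12}\|e^{\tau N^2\cL}f_N-f_N\|\le C(1+s\tau)\big(\varepsilon(s)+o(1)\big).$$
By Prop.~\ref{Smoothing}, for $t$ in a compact subset of $(0,\infty)$,
$$|\Lambda_N(t+\tau)-\Lambda_N(t)|\le C(1+s\tau)\big(\varepsilon(s)+o(1)\big).$$
So the functions $\Lambda_N$ are asymptotically equicontinuous on $(0,\infty)$. They are also bounded by $\|f\|_\infty$, and so (I) implies that $\Lambda_N(t)\to\Lambda(t,0)$.

\medskip\noindent(III). \emph{Conclusion.} The operators $e^{i\theta X/2}f_N(P)e^{i\theta X/2}$ and $e^{i\theta X}f_N(P)$ differ by $o(1)$ in norm. By~\eqref{Char}, cases (A)--(C) thus give the three limits in Thm.~\ref{ThmPos} for $f\in C_c^\infty$. Taking $\vartheta=0$ shows that $\lambda^{\frac12}P_{t/\lambda}$ is tight. The inequality $|\Tr[\rho\,e^{i\theta X}\phi(P)]|^2\le\Tr[\rho|\phi(P)|^2]$ then extends the limits to all bounded continuous $f$. This proves Thm.~\ref{ThmPos}.

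When $\theta=0$, formula~\eqref{Char} reads $\Lambda_N(t)=\E[e^{-i\eta D_{t/\lambda}}f(\lambda^{\frac12}P_{t/\lambda})]$. Tightness again allows any bounded continuous $f$. Case (E) gives Part (1) of Thm.~\ref{ThmDrift}. For the other two parts, \eqref{Order} implies that, as $\eta\to0$,
$$\Psi(\eta)\sim c\,\eta^2\log\frac1{|\eta|}\quad(\alpha=2),\qquad\Psi(\eta)\sim c\int_\R dy\,\frac{1-\cos\eta y}{|y|^{1+\alpha}}\quad(1<\alpha<2).$$
For $\alpha=2$, apply case (D) with $\eta=\zeta\lambda^{\frac14}|\log\lambda|^{-\frac12}$. Then $\Psi_\infty=c\zeta^2/4$, which gives Part (2). For $1<\alpha<2$, take $\eta=\zeta\lambda^{\frac1{2\alpha}}$. Then $\Psi_\infty$ is the L\'evy exponent of $\mathbf Z$ at $\zeta$, which gives Part (3).\qed

\section{Miscellaneous proofs}\label{SecMisc}

\begin{proof}[Proof of Lem.~\ref{LemColl}]
Let $G\ge0$ satisfy $0<\int(1+v^2)G<\infty$. By Plancherel's identity,
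$$\sum_n\iint dp\,dv\,G(v)|a_n(p+v)-a_n(p)|^2\asymp|a|_1^2 .$$
Since $\underline m^2\le k_n\le\overline m^2$ and $d_n\le C$, we get $|a|_1^2+\|\cD a\|^2\le C\cE(a)$. The function $\ell_n(p):=\int dv\,(k_n(p-v,v)-k_n(p,v))$ is $O(\lambda)$ by Assumption~\ref{Rates}. The rest of Part (1) follows from the identities $\operatorname{Re}\langle a,\cD a\rangle=-\cE(a)+\frac12\langle a,\ell a\rangle$ and
$$(\cD^*a)_n(p)=\int dv\,k_n(p-v,v)\big(a_n(p-v)-a_n(p)\big)+\big(\ell_n(p)-d_n(p)\big)a_n(p).$$

Part (2) follows from the bounds
$$|k_n(p,v)-j(v)|\le C\lambda(1+|n|+|p|)\overline m(v)^2,\qquad d_n\le C\min\big(1,\lambda^2(n+\theta)^2\big).$$

For Part (3), the contribution of $j$ converges to $\frac\sigma2h''$, and that of $d_0$ is negligible. Put $F_N(q,v):=N(k_0(Nq,v)-j(v))h(q)$. Its $H^1(dq)$ norm is at most $C\overline m(v)^2$. The remaining contribution is
$$N\int dv\,\big(F_N(q-v/N,v)-F_N(q,v)\big)=-G_N'(q),\qquad G_N(q):=\int dv\,v\int_0^1d\tau\,F_N(q-\tau v/N,v).$$
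Thus $G_N$ is bounded in $H^1$. In $L^2$ it differs by $O(N^{-1})$ from $\int dv\,vF_N(q,v)$, which tends to $-\frac\gamma2qh$ by Assumption~\ref{Rates}.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{LemBloch}]
On a fiber, $H(p,p')=\frac12p^2\delta_{pp'}+V_{p-p'}$, and $|(V\varphi)(p)|\le C\|\varphi\|_{\ell^1}$. The $\ell^1$ norm is infinitesimally bounded by $\|P\varphi\|$. In particular, $H$ has discrete spectrum and its eigenvectors lie in $\ell^1$.

Consider a pair $\{p',\bar p'\}$ with $n=n(p')>0$, and let $I_n:=[\frac18(n-1)^2,\frac18(n+1)^2]$. The values of $n$ in one fiber have a fixed parity, so these intervals are adjacent. For $E\in I_n$ and $p$ outside the pair,
\begin{equation}\label{Gap}
|E-\tfrac12p^2|\ge C^{-1}\fw(p,p')^{-1}.
\end{equation}
At the endpoints of $I_n$, this holds for all $p$.

Let $0\le\tau\le1$. By~\eqref{Sums} and~\eqref{Gap}, an eigenvector of $\frac12P^2+\tau V$ whose eigenvalue is an endpoint would satisfy $\|\varphi\|_{\ell^1}\le C\epsilon_n\|\varphi\|_{\ell^1}$. This is impossible for $n\ge n_0$ if $n_0$ is large. The eigenvalues are continuous in $\tau$, so each such $I_n$ contains exactly two eigenvalues of $H$. The number of remaining eigenvalues equals the number of $p$ with $|n(p)|<n_0$.

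We use the remaining eigenvectors as the corresponding columns of $U$. They have bounded energy, hence bounded $\ell^1$ norm. By the eigenvalue equation they are $O((1+|p|)^{-2})$, which gives~\eqref{Ubound} for these columns.

Now let $\varphi$ be a normalized eigenvector with eigenvalue in $I_n$, where $n\ge n_0$. Then $\|\varphi\|_{\ell^1}\le\sqrt2+C\epsilon_n\|\varphi\|_{\ell^1}$. So $\|\varphi\|_{\ell^1}\le C$, and $|\varphi(p)|\le C\fw(p,p')$ outside the pair. Let $\Phi$ be the matrix whose two columns are orthonormal eigenvectors for $I_n$, and let $\Phi_0$ be its $2\times2$ submatrix with rows in the pair. By~\eqref{Sums}, $\Phi_0^*\Phi_0=1+O(n^{-2})$. Let $O_n$ be the unitary factor in the polar decomposition of $\Phi_0$, and take $\Phi O_n^*$ as the columns $p',\bar p'$ of $U$. All these choices can be made measurably in $k$.

The resulting $U$ is unitary, and $\tilde H$ has the stated block form. We have $U=1+O(n^{-2})$ on the pair and $|U(p,p')|\le C\fw(p,p')$ off it. In particular, these columns of $U-1$ have $\ell^1$ norm $O(\epsilon_n)$. The identity $HU=U\tilde H$ reads
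\begin{equation}\label{Inter}
\tfrac12p^2U(p,p')+V_{p-p'}+\big(V(U-1)\big)(p,p')=U(p,p')\tilde H(p',p')+U(p,\bar p')\tilde H(\bar p',p'),
\end{equation}
and the third term on the left is $O(\epsilon_n)$. We use~\eqref{Inter} three times.

First let $p$ belong to the pair. Subtracting $n^2/8$ from $H$ and $\tilde H$ leaves blocks of norm $O(n)$. So~\eqref{Inter} gives $\tilde H=H+O(\epsilon_n)$ on the pair.

Next let $p$ lie outside the pair. Then $(\tilde H(p',p')-\frac12p^2)U(p,p')=V_{p-p'}+O(\epsilon_n)$. Together with~\eqref{Gap}, this completes the proof of~\eqref{Ubound}.

Finally let $p=\bar p'$. Using~\eqref{Ubound} in~\eqref{Inter}, we get $|\tilde H(\bar p',p')-V_{-n}|\le\mu_n+C|\xi|/n$, where
$$\mu_n:=Cn^{-2}+C\sum_l\frac{|V_{n+l}|\,(|V_l|+\epsilon_n)}{(1+|l|)(1+|n+l|)}\le C\epsilon_n .$$
Note that
$$\frac n{(1+|l|)(1+|n+l|)}\le\frac1{1+|l|}+\frac1{1+|n+l|}.$$
If $V\in L^2$, then $|V_l|/(1+|l|)$ is summable, and Young's inequality shows that $(n\mu_n)\in\ell^2$.

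For Part (2), distinct free levels on a fiber with $|\xi|\ge\delta$ satisfy $|p^2-p'^2|\ge C^{-1}\delta\,\fw(p,p')^{-1}$. Replace the $I_n$ by the intervals between midpoints of consecutive free levels. The argument above then applies with single points in place of pairs, and with constants depending on $\delta$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{LemM}]
We have $|\Delta\phi^\eta(p,p')|\le|\Delta\phi(p,p')|+|\eta||p-p'|\|\phi\|_\infty$. The second term is present only if $V\in L^2$, and in that case
\begin{equation}\label{SecondMoment}
\sum_{p,p'}\fw(p,p')^2\big(|V_{p-p'}|+\epsilon_{p'}\big)^2(p-p')^2\le\sum_{p,p'}\frac{2|V_{p-p'}|^2+2\epsilon_{p'}^2}{(1+|p+p'|)^2}\le C .
\end{equation}
So it contributes at most $C\eta^2\|\phi\|_\infty^2\le C\cN(\phi)^2$.

For the first term, use the variables $n=p-p'$ and $l=p+p'$. For fixed $l$, the discrete Hardy inequality gives
$$\sum_n(1+|n|)^{-2}\big|\phi(\tfrac{l+n}2)-\phi(\tfrac{l-n}2)\big|^2\le C\|\phi'\|^2 .$$
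Summing against $(1+|l|)^{-2}$ proves the first statement.

Now let $\phi=h(\cdot/N)$, so that $|\Delta\phi|\le C\min(|n|,N)/N$. The terms containing $\epsilon_{p'}$ contribute $O(N^{-2})$. The others contribute at most $C\sum_n|V_n|^2\min(N^{-2},n^{-2})$, which is $o(N^{-1})$ if $V_n\to0$. If $h$ is even, then $|\Delta\phi|\le C\min(|n|,|l|,N)/N$, and the whole sum is $O(N^{-2}\log N)$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{LemFlip}]
By Lem.~\ref{LemBloch}, $|\varsigma-n\xi|\le C\epsilon_n$ and $|z-V_n|\le\mu_n+C|\xi|/n$. Hence
$$T_n(\xi)\le\frac{C(|V_n|+\epsilon_n)^2}{(1+n|\xi|)^2}.$$
Since $\fw(p,\bar p)\asymp1/n$, this and~\eqref{Strength} give the bounds in terms of $\cM(\psi)$.

Differentiating $\sqrt{T_n}$ with respect to $|z|$ and $\varsigma$ shows that, for $|\xi|\le\frac14$,
$$\Big|\sqrt{T_n}-\sqrt{T_n^0}\Big|\le C\,\frac{|V_n|\epsilon_n+\mu_n+|\xi|/n}{1+n|\xi|}.$$
The integral of $T_n^0$ over $|\xi|>\frac14$ is $O(r_n/n)$. Thus~\eqref{Tcomp} holds with $\tau_n=C(\mu_n^2/n+n^{-4})$, which has the stated summability.

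For the last inequality, write
$$x(\psi)-x^0(\psi)=\sqrt{\nu T_n}\,\big(\Delta_{n,\xi}\psi-\Delta_n\psi\big)+\big(\sqrt{\nu T_n}-\sqrt{\nu T_n^0}\big)\Delta_n\psi .$$
We have $|\Delta_{n,\xi}\psi-\Delta_n\psi|^2\le C|\xi|\cN(\phi)^2$ and $\int d\xi\,|\xi|T_n\le Cn^{-2}\log n$. So the first term has norm $o_M(1)\cN(\phi)$ on $n>M$. By~\eqref{Tcomp}, the squared norm of the second term is at most
$$\frac CM\|x^0(\psi)\|^2_{(M,M']}+C\sum_{n>M}\tau_n\big(n\|\phi'\|^2+n^2\eta^2\|\phi\|_\infty^2\big).$$
The last sum is $o_M(1)\cN(\phi)^2$ by~\eqref{Standing}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, \emph{Variational methods for the kinetic Fokker-Planck equation}, Anal. PDE 17 (2024).
\bibitem{Clark} J. T. Clark, \emph{A limit theorem to a time-fractional diffusion}, arXiv:1110.0710.
\bibitem{Comb} J. T. Clark, \emph{Suppressed dispersion for a randomly kicked quantum particle in a Dirac comb}, arXiv:1008.4502.
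\bibitem{CD} J. T. Clark, L. Dubois, \emph{A Brownian particle in a microscopic periodic potential}, arXiv:1110.0688.
\bibitem{CM} J. T. Clark, C. Maes, \emph{Diffusive behavior for randomly kicked Newtonian particles in a spatially periodic medium}, arXiv:0910.0984.
\bibitem{Davies} E. B. Davies, \emph{Quantum Theory of Open Systems}, Academic Press, 1976.
\bibitem{DM} P. Djakov, B. Mityagin, \emph{Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys 61 (2006).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{HKOS} P. D. Hislop, K. Kirkpatrick, S. Olla, J. Schenker, \emph{Transport of a quantum particle in a time-dependent white-noise potential}, J. Math. Phys. 60 (2019).
\bibitem{HL} R. H\"opfner, E. L\"ocherbach, \emph{Limit theorems for null recurrent Markov processes}, Mem. Amer. Math. Soc. 161 (2003).
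\bibitem{JK} A. M. Jayannavar, N. Kumar, \emph{Nondiffusive quantum transport in a dynamically disordered medium}, Phys. Rev. Lett. 48 (1982).
\bibitem{KS} Y. Kang, J. Schenker, \emph{Diffusion of wave packets in a Markov random potential}, J. Stat. Phys. 134 (2009).
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{PSV} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Univ. Math. Ser. III, 1977.
\bibitem{STZ} J. Schenker, F. Z. Tilocco, S. Zhang, \emph{Diffusion in the mean for a periodic Schr\"odinger equation perturbed by a fluctuating potential}, Comm. Math. Phys. 377 (2020).
\bibitem{VH} B. Vacchini, K. Hornberger, \emph{Quantum linear Boltzmann equation}, Phys. Rep. 478 (2009).
\end{thebibliography}

\end{document}
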